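\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\title{The realization functors that preserve the Hausdorff property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\defterm{\textbf}
\def\N{\mathbb{N}}
\def\calC{\mathcal{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\el}{\operatorname{el}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Def}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\maketitle

\begin{abstract}
It is shown that realization along a cosimplicial compact Hausdorff space preserves the Hausdorff property
if and only if the first two cofaces agree nowhere and the codegeneracies preserve interior points.
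This is deduced from a necessary and sufficient condition that is valid for every weight on every small category,
and that also applies to cubical spaces and to $\Gamma$-spaces.
For the usual geometric realization, we determine which of the separation axioms from $T_0$ to $T_6$ are preserved.
\end{abstract}

\section{Introduction}

\subsection{The main problem}

Colimits of Hausdorff spaces are seldom Hausdorff. Segal \cite{Segal} nevertheless claimed that the thin geometric realization
of a simplicial compactly generated Hausdorff space is a space of the same kind.
Versions of this claim in which the degeneracies are cofibrations, or in which ``Hausdorff'' is replaced with
``weak Hausdorff'', can be found in \cite{Warner} and in the appendices of \cite{Schwede}.
The claim itself was established by de Seguins Pazzis \cite{dSP}, who proved that the realization of
every simplicial Hausdorff space is Hausdorff.

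His neighborhoods are defined by ratios of barycentric coordinates, and his proof uses their convexity.
It therefore leaves open what happens when the standard simplices are replaced with other building blocks,
or the simplex category with another category. We will solve this problem by a necessary and sufficient condition,
with no assumption on the category or on the building blocks.
For cosimplicial compact Hausdorff spaces, the condition turns out to be purely combinatorial.
It is a real restriction: the theorem of \cite{dSP} becomes false as soon as negative barycentric coordinates are allowed.
We will also settle the corresponding question for the other classical separation axioms, in the case of the usual realization.

\subsection{Definitions and notation}\label{defs}

Let $\calC$ be a small category. A \defterm{diagram} is a contravariant functor $A$ from $\calC$ to topological spaces,
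with values $A_c$ and structure maps $f^*$. It is \defterm{Hausdorff} when every $A_c$ is.
A \defterm{presheaf} is a diagram of sets, and $\el A$ is the disjoint union of the $A_c$.
A \defterm{weight} is a covariant functor $B$ from $\calC$ to spaces, with values $B^c$ and structure maps $f_*$.
All products carry the ordinary product topology. Regular and normal spaces are assumed to be $T_1$.

\begin{Def}
The \defterm{realization} $|A|_B$ is the quotient of $\coprod_c A_c\times B^c$ by the relations
$(f^*a,b)\sim(a,f_*b)$. The class of $(a,b)$ is written $[a,b]$.
We say that $B$ \defterm{preserves the Hausdorff property} when $|A|_B$ is Hausdorff for every Hausdorff diagram $A$.
\end{Def}

The set $|A|_B$ depends only on the presheaf underlying $A$. Hence a morphism of presheaves $h:A\to A'$ induces
a map $|A|_B\to|A'|_B$. We denote this map by $h$ too; it is continuous if the morphism is.

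For the simplex category $\Delta$, with its usual generators $\delta_i$ and $\sigma_i$, diagrams are simplicial spaces and
weights are cosimplicial spaces. The standard simplices $\Delta^n$ form a weight, whose realization is the thin
geometric realization $|A|$. A point of a cosimplicial space is \defterm{interior} when it lies in the image of no
coface $(\delta_i)_*$.

\begin{theo}\label{cosimplicial}
A cosimplicial compact Hausdorff space $B$ preserves the Hausdorff property if and only if both of the following conditions hold:
\begin{enumerate}[(a)]
\item $(\delta_0)_*b\neq(\delta_1)_*b$ for every $b\in B^0$;
\item every codegeneracy $(\sigma_i)_*$ maps interior points to interior points.
\end{enumerate}
These conditions are necessary for every cosimplicial space, compact or not.
\end{theo}

The standard simplices satisfy (a) and (b), so this contains the theorem of \cite{dSP}, which we shall not use.
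Conditions of this kind were introduced by C.~and R.~Ruiz Salguero \cite{Ruiz} for a set-theoretic purpose, namely to extend
Milnor's normal form \cite{Milnor} for the points of a realization.

Without compactness, (a) and (b) are not sufficient (Example \ref{noncompact}), and the answer has to involve the topology of $B$.
Let $K$ be a presheaf on $\calC$, let $R$ be a finite subset of $\el K$, and set $R_c:=R\cap K_c$.
With an additional symbol $*$, to be read as ``no label'', put
$$P^R_d:=\prod_{f:c\to d}\bigl(R_c\cup\{*\}\bigr),$$
a product of finite discrete spaces indexed by all the arrows with target $d$.
The formula $(g^*u)(f):=u(gf)$ makes $P^R$ a diagram. Any function $\phi$ on the elements of a diagram $A$
such that $\phi(A_c)\subset R_c\cup\{*\}$ for all $c$ defines a morphism of presheaves
$$\hat\phi:A\to P^R,\qquad \hat\phi(a)(f):=\phi(f^*a).$$
Taking $A=K$ and the function that is the identity on $R$ and $*$ elsewhere, we obtain a morphism $\chi_R:K\to P^R$.

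Two elements $u,v$ of $P^R_d$ are \defterm{compatible} when $u(f)=v(f)$ for every $f$ at which neither takes the value $*$. Set
$$\Lambda_R:=\bigl\{([u,\beta],[v,\beta]) \;:\; d\in\calC,\ \beta\in B^d,\ u,v\in P^R_d \text{ compatible}\bigr\}
\subset |P^R|_B\times|P^R|_B.$$

\begin{Def}
The weight $B$ is \defterm{separating} when, for every presheaf $K$ and all distinct $p,q\in|K|_B$, there is a finite
$R\subset\el K$ such that $(\chi_Rp,\chi_Rq)$ is not in the closure of $\Lambda_R$.
\end{Def}

The only diagrams whose topology enters this condition are the $P^R$. They consist of finite discrete spaces if $\calC$ has finite hom-sets.

\begin{theo}\label{general}
An arbitrary weight on an arbitrary small category preserves the Hausdorff property if and only if it is separating.
\end{theo}

Recall finally that a space is \defterm{Urysohn} when distinct points have disjoint closed neighborhoods, and
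\defterm{functionally Hausdorff} when continuous real functions separate its points.

\begin{theo}\label{axioms}
Let $A$ be a simplicial space.
\begin{enumerate}[(a)]
\item For each of the properties $T_0$, $T_1$, Hausdorff, Urysohn, functionally Hausdorff and perfectly normal,
$|A|$ has that property if and only if every $A_n$ has it.
\item The space $|A|$ may fail to be regular even though every $A_n$ is hereditarily normal. Thus none of the axioms
$T_3$, $T_{3\frac12}$, $T_4$, $T_5$ is preserved.
\item There is a natural coarser topology on $|A|$ which is regular (respectively, completely regular, metrizable)
if and only if every $A_n$ is.
\end{enumerate}
\end{theo}

The main idea is to pull open sets back along \emph{discontinuous} morphisms $A\to P^R$, and to take the union over
so many of them that the result is open. This gives one half of Theorem \ref{general} (Section \ref{opensec}).
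The other half rests on a test diagram (Section \ref{necsec}).
In Section \ref{compactsec} we make the criterion explicit for compact weights on Eilenberg--Zilber categories, and deduce
Theorem \ref{cosimplicial}. Theorem \ref{axioms} is proved in Section \ref{axiomsec} by a different method.

\subsection{List of notation}

\begin{tabular}{ll}
$|A|_B$, $\el A$, $P^R$, $\hat\phi$, $\chi_R$, $\Lambda_R$ & Section \ref{defs}\\
$O(N)$ & Section \ref{opensec}\\
(T1), (T2), (F) & Section \ref{tautsec}\\
$\Omega_n$, $m_{E,U}$, $|A|_\mu$ & Section \ref{measuresec}
\end{tabular}

\section{Constructing open subsets in a weighted realization}\label{opensec}

Fix a weight $B$, a Hausdorff diagram $A$ and a finite subset $R$ of $\el A$.
Choose pairwise disjoint open neighborhoods $U_r$ of the points $r\in R$, with $U_r\subset A_c$ when $r\in A_c$.
A \defterm{marking} is any function $\phi:\el A\to R\cup\{*\}$ such that $\phi^{-1}(r)\subset U_r$ for all $r\in R$.
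No continuity is required. For $N\subset|P^R|_B$, set
$$O(N):=\bigcup_{\phi\text{ a marking}}\hat\phi^{-1}(N)\subset|A|_B.$$

\begin{prop}\label{open}
If $N$ is open in $|P^R|_B$, then $O(N)$ is open in $|A|_B$.
\end{prop}

\begin{proof}
Let $(a,\beta)\in A_d\times B^d$, and let $\phi$ be a marking with $[\hat\phi(a),\beta]\in N$.
By the definition of the product topology, there are a finite set $\Phi$ of arrows with target $d$ and a neighborhood $W$ of $\beta$
such that $[u,\beta']\in N$ whenever $\beta'\in W$ and $u$ agrees with $\hat\phi(a)$ on $\Phi$.

The set $S:=\{f^*a : f\in\Phi\}$ is finite. As $A$ is Hausdorff, the points $s\in S$ have pairwise disjoint open neighborhoods $V_s$.
We may assume that $V_s\subset U_{\phi(s)}$ whenever $\phi(s)\neq *$. Let $\psi$ be equal to $\phi(s)$ on each $V_s$, and to $*$ elsewhere.
Then $\psi$ is a marking. For every $a'$ in the neighborhood
$$V:=\bigcap_{f\in\Phi}(f^*)^{-1}(V_{f^*a})$$
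of $a$, the elements $\hat\psi(a')$ and $\hat\phi(a)$ agree on $\Phi$. Hence $[a',\beta']\in O(N)$ for all $(a',\beta')\in V\times W$.
The inverse image of $O(N)$ in each $A_d\times B^d$ is therefore open.
\end{proof}

\begin{cor}\label{sufficient}
Every separating weight preserves the Hausdorff property.
\end{cor}

\begin{proof}
Let $p\neq q$ in $|A|_B$. Applying the hypothesis to the presheaf underlying $A$, we get a finite set $R$ and open sets
$N\ni\chi_Rp$ and $N'\ni\chi_Rq$ with $(N\times N')\cap\Lambda_R=\emptyset$.
Since $\chi_R$ comes from a marking, $O(N)$ and $O(N')$ are open neighborhoods of $p$ and $q$.
Suppose that they have a common point $[a,\beta]$. Then $[\hat\phi(a),\beta]\in N$ and $[\hat\psi(a),\beta]\in N'$ for some markings $\phi,\psi$.
However, $\hat\phi(a)$ and $\hat\psi(a)$ are compatible, because the $U_r$ are disjoint. This is a contradiction.
\end{proof}

\section{The proof that the criterion is necessary}\label{necsec}

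Throughout this section, $B$ is a weight that preserves the Hausdorff property.

\subsection{Injective morphisms}

\begin{lemme}\label{mono}
If $K$ is a subpresheaf of $K'$, then $|K|_B\to|K'|_B$ is injective.
\end{lemme}

\begin{proof}
Give $K'$ the discrete topology, and let $\N\cup\{\infty\}$ be the one-point compactification of $\N$. Consider the Hausdorff diagram
$$A:=(K'\times\N)\cup(K\times\{\infty\})\subset K'\times(\N\cup\{\infty\}).$$
As a set, $|A|_B$ is the disjoint union of $|K'|_B\times\N$ and $|K|_B$. If two points $[x,b]$ and $[y,b']$ of $|K|_B$ have the same image
in $|K'|_B$, then the sequence $[(x,i),b]=[(y,i),b']$ converges to both of them in $|A|_B$. So they are equal.
\end{proof}

\subsection{A test diagram}

Fix a presheaf $K$. Let $\kappa$ be an infinite cardinal that bounds the number of open subsets of $|P^R|_B$ for every
finite $R\subset\el K$. Let $Z$ be a set of cardinality greater than $\kappa$, and $Z^{(2)}$ the set of its two-element subsets. We topologize
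$$X:=\el K\;\sqcup\; Z\;\sqcup\;(\el K\times Z\times\N)\;\sqcup\; Z^{(2)}$$
as follows. The points of the last two summands are isolated. The basic neighborhoods of $k\in\el K$ and of $z\in Z$ are
\begin{align*}
U_k(F)&:=\{k\}\cup\{(k,z',i): z'\in Z\setminus F,\ i\in\N\},\\
V_z(F,m)&:=\{z\}\cup\{(k',z,i):k'\in\el K,\ i\geq m\}\cup\bigl\{\{z,z'\}:z'\in Z\setminus(F\cup\{z\})\bigr\},
\end{align*}
where $F\subset Z$ is finite and $m\in\N$.

The space $X$ is Hausdorff. Indeed, the isolated points are closed, and for $k\neq k'$ and $z\neq z'$ the three sets
$$U_k(\emptyset)\cap U_{k'}(\emptyset),\qquad U_k(\{z\})\cap V_z(\emptyset,0),\qquad V_z(\{z'\},0)\cap V_{z'}(\emptyset,0)$$
are empty. We thus get a Hausdorff diagram by setting
$$A_d:=\prod_{f:c\to d}X,\qquad (g^*a)(f):=a(gf).$$
The formula $\iota(x)(f):=f^*x$ defines an injective morphism $\iota:K\to A$.

\subsection{Finishing the proof of Theorem \ref{general}}

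Let $p=[x,b]$ and $q=[y,b']$ be distinct points of $|K|_B$. By Lemma \ref{mono}, $\iota p\neq\iota q$, so these points have disjoint open
neighborhoods $O$ and $O'$ in $|A|_B$. There is a finite set $\Phi$ of arrows such that $[a,b]\in O$ whenever $a$ agrees with $\iota(x)$ on $\Phi$.
Choose $\Phi'$ likewise for $y$, $b'$ and $O'$, and set
$$R:=\{f^*x:f\in\Phi\}\cup\{f^*y:f\in\Phi'\}.$$
For $z\in Z$, replacing $*$ with $z$ defines a continuous morphism $j_z:P^R\to A$. By the choice of $R$, the open sets
$j_z^{-1}(O)$ and $j_z^{-1}(O')$ contain $\chi_Rp$ and $\chi_Rq$ respectively. There are at most $\kappa$ pairs of open subsets of $|P^R|_B$.
Hence these two sets are equal to fixed sets $N$ and $N'$ for all $z$ in some uncountable $Z_0\subset Z$.
It remains to show that $N\times N'$ does not meet $\Lambda_R$.

Suppose that $[u,\beta]\in N$ and $[v,\beta]\in N'$, with $u,v\in P^R_d$ compatible.
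For $z\in Z_0$, we have $[j_zu,\beta]\in O$ and $[j_zv,\beta]\in O'$. A basic open subset of $A_d$ restricts only finitely many coordinates.
We can therefore find a finite $F_z\subset Z$ and $m_z\in\N$ such that, with
$$G_z(r):=U_r(F_z)\ \text{ for } r\in R,\qquad G_z(*):=V_z(F_z,m_z),$$
the following implications hold for all $a\in A_d$:
\begin{align}
\bigl(\forall f,\ a(f)\in G_z(u(f))\bigr)&\ \Rightarrow\ [a,\beta]\in O,\label{inO}\\
\bigl(\forall f,\ a(f)\in G_z(v(f))\bigr)&\ \Rightarrow\ [a,\beta]\in O'.\label{inOprime}
\end{align}
Take a countably infinite $Z_1\subset Z_0$, then $z'\in Z_0$ outside the countable set $Z_1\cup\bigcup_{w\in Z_1}F_w$, and finally
$z\in Z_1\setminus F_{z'}$. Thus $z\neq z'$, $z'\notin F_z$ and $z\notin F_{z'}$. For all $r\in R$, it follows that
\begin{align*}
r&\in G_z(r)\cap G_{z'}(r), & (r,z',m_{z'})&\in G_z(r)\cap G_{z'}(*),\\
(r,z,m_z)&\in G_z(*)\cap G_{z'}(r), & \{z,z'\}&\in G_z(*)\cap G_{z'}(*).
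\end{align*}
Since $u$ and $v$ are compatible, we may pick $a(f)\in G_z(u(f))\cap G_{z'}(v(f))$ for every $f$.
Then \eqref{inO} for $z$ and \eqref{inOprime} for $z'$ give $[a,\beta]\in O\cap O'$, a contradiction.
So $B$ is separating. With Corollary \ref{sufficient}, this proves Theorem \ref{general}. \qed

\subsection{Inverse images}

Here is a set-theoretic consequence of the criterion.

\begin{prop}\label{preimage}
Let $h:M\to M'$ be a morphism of presheaves, $L$ a subpresheaf of $M'$, and $p\in|M|_B$. If $h(p)$ lies in the image of $|L|_B$,
then $p$ lies in the image of $|h^{-1}L|_B$.
\end{prop}

\begin{proof}
Let $K$ be the pushout of $M\leftarrow h^{-1}L\to L$. It contains $L$, and the induced morphism $\bar h:K\to M'$ satisfies
$\bar h^{-1}(l)=\{l\}$ for every $l\in\el L$. Choose $q\in|L|_B$ with image $h(p)$, and let $\bar p=[x,b]$ and $\bar q$ be the images of $p$ and $q$ in $|K|_B$.

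Let $R\subset\el K$ be finite. Define $\psi$ on $\el M'$ as the identity on $R\cap\el L$ and $*$ elsewhere.
By the property of $\bar h$ just noted, $\chi_R(x)$ and $\hat\psi(\bar hx)$ are compatible. Since $\hat\psi$ and $\chi_R$ agree on $L$, we also have
$[\hat\psi(\bar hx),b]=\hat\psi(h(p))=\chi_R\bar q$. Thus $(\chi_R\bar p,\chi_R\bar q)\in\Lambda_R$ for every $R$.
As $B$ is separating, $\bar p=\bar q$.

Now the set $|K|_B$ is the pushout of $|M|_B\leftarrow|h^{-1}L|_B\to|L|_B$. In it, a point of $|M|_B$ outside the image of $|h^{-1}L|_B$
is identified with no other point. The result follows.
\end{proof}

\section{Application to compact weights}\label{compactsec}

\subsection{Taut weights}\label{tautsec}

In this section, $\calC$ is an \defterm{Eilenberg--Zilber category} in the sense of Berger and Moerdijk \cite[Section 6]{BM}.
This means that its objects have a degree in $\N$, and that:
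\begin{itemize}
\item isomorphisms preserve the degree, and the other monomorphisms raise it;
\item every arrow is a split epimorphism followed by a monomorphism;
\item any two split epimorphisms with the same source have an absolute pushout.
\end{itemize}
An element of a presheaf is \defterm{non-degenerate} when it is not of the form $\sigma^*y$ with $\sigma$ a non-invertible split epimorphism.
We shall use the Eilenberg--Zilber lemma \cite[Section 6]{BM}: every element can be written $\sigma^*x$ with $\sigma$ a split epimorphism and $x$
non-degenerate, and the pair $(\sigma,x)$ is unique up to isomorphism.

A point of a weight is \defterm{interior} when it is not of the form $\delta_*b$ with $\delta$ a non-invertible monomorphism.
By induction on the degree, every point is $\delta_*b$ for some monomorphism $\delta$ and some interior $b$.

\begin{Def}
The weight $B$ is \defterm{taut} when:
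\begin{enumerate}
\item[(T1)] if $\delta_*b=\delta'_*b'$, with $\delta,\delta'$ monomorphisms and $b,b'$ interior, then $\delta=\delta'g$ and $b'=g_*b$ for some isomorphism $g$;
\item[(T2)] split epimorphisms map interior points to interior points.
\end{enumerate}
\end{Def}

The name is borrowed from Manes's term for functors that preserve inverse images \cite{Manes}.
We need one finiteness condition, which will be automatic for $\Delta$:
\begin{enumerate}
\item[(F)] For any objects $c$ and $c'$, only finitely many subsets of $B^c\times B^{c'}$ occur as the image of a map
$(\sigma_*,\tau_*):B^d\to B^c\times B^{c'}$, where $d$ is arbitrary and $\sigma,\tau$ are split epimorphisms.
\end{enumerate}

\begin{theo}\label{EZ}
Let $B$ be a weight on an Eilenberg--Zilber category $\calC$.
\begin{enumerate}[(a)]
\item If $B$ preserves the Hausdorff property, then $B$ is taut.
\item The converse holds if $\calC$ has finite hom-sets and finitely many objects of each degree, every $B^c$ is compact Hausdorff, and (F) holds.
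\end{enumerate}
\end{theo}

\subsection{Proof of statement (a) in Theorem \ref{EZ}}

The map $[f,b]\mapsto f_*b$ identifies the realization of the representable presheaf $\calC(-,d)$ with $B^d$. We claim that
\begin{equation}\label{factor}
\text{if $f_*b=f'_*b'$ and $b$ is interior, then $f$ factors through $f'$.}
\end{equation}
Indeed, with $f:c\to d$, apply Proposition \ref{preimage} to the induced morphism $\calC(-,c)\to\calC(-,d)$ and to the subpresheaf of the arrows that
factor through $f'$. We get $b=k_*b''$ for some arrow $k$ such that $fk$ factors through $f'$.
Since $b$ is interior, the monomorphism in the factorization of $k$ is invertible. So $k$ has a section, and \eqref{factor} follows.

Let $\sigma$ be a split epimorphism and $b$ an interior point. If $\sigma_*b=\delta_*b'$ for a monomorphism $\delta$, then $\sigma$ factors through $\delta$.
Hence $\delta$ has a section and is invertible. This proves (T2).

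In the situation of (T1), the monomorphisms $\delta$ and $\delta'$ factor through each other, so $\delta=\delta'g$ for an isomorphism $g$.
By Lemma \ref{mono}, applied to representable presheaves, $\delta'_*$ is injective. Hence $b'=g_*b$. \qed

\subsection{Normal pairs}

Let $B$ be taut and let $A$ be a diagram. A pair $(x,b)\in A_c\times B^c$ is \defterm{normal} when $x$ is non-degenerate and $b$ is interior.
Two pairs $(x,b)$ and $(y,b')$ are \defterm{isomorphic} when $x=g^*y$ and $b'=g_*b$ for some isomorphism $g$.
We say that $(a,\beta)$ \defterm{reduces} to $(x,b)$ when
\begin{equation}\label{reduction}
\beta=\delta_*\beta_0,\qquad \delta^*a=\sigma^*x,\qquad b=\sigma_*\beta_0
\end{equation}
for some monomorphism $\delta$, split epimorphism $\sigma$ and point $\beta_0$.
Reduction preserves the class in $|A|_B$ and does not raise the degree.
The next lemma is Milnor's argument \cite{Milnor}; compare \cite{Ruiz}.

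\begin{lemme}\label{normal}
Every pair reduces to a normal pair. Two normal pairs have the same class in $|A|_B$ if and only if they are isomorphic.
\end{lemme}

\begin{proof}
In \eqref{reduction}, choose $\beta_0$ interior and then $x$ non-degenerate. By (T2), the pair $(x,b)$ is normal.
By (T1) and the Eilenberg--Zilber lemma, its isomorphism class $\nu(a,\beta)$ is independent of the choices.
A normal pair reduces to itself, so it suffices to prove that $\nu(f^*a,\beta)=\nu(a,f_*\beta)$.

Write $\beta=\delta_*\beta_0$ with $\delta$ a monomorphism and $\beta_0$ interior. Factor $f\delta=\delta'\sigma'$, with $\delta'$ a monomorphism and
$\sigma'$ a split epimorphism, and write $(\delta')^*a=\sigma^*x$ as in the Eilenberg--Zilber lemma.
Then $f_*\beta=\delta'_*(\sigma'_*\beta_0)$, where $\sigma'_*\beta_0$ is interior, and $\delta^*f^*a=(\sigma\sigma')^*x$.
Both classes are thus represented by $(x,(\sigma\sigma')_*\beta_0)$.
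\end{proof}

\subsection{Proof of statement (b) in Theorem \ref{EZ}}

Assume the hypotheses of (b), and let $B$ be taut. Fix a presheaf $K$. The next two propositions show that $B$ is separating,
which suffices by Corollary \ref{sufficient}. The structure maps of $P^R$ preserve compatibility, so in the definition of $\Lambda_R$
we may always take $\beta$ interior.

\begin{prop}
If $p\neq q$ in $|K|_B$, then $(\chi_Rp,\chi_Rq)\notin\Lambda_R$ for some finite $R\subset\el K$.
\end{prop}

\begin{proof}
Represent $p$ and $q$ by normal pairs $(x,b)$ and $(y,b')$, both of degree at most $n$.
Let $R$ be the finite set of all $f^*x$ and $f^*y$ for which the source of $f$ has degree at most $n$, and write $\chi:=\chi_R$.
Since $\chi(r)(\id)=r$ for $r\in R$, the map $\chi$ is injective on $R$.

Suppose that $\chi x=\sigma^*w$, where $\sigma$ has a section $\delta$. Then $\chi x=\chi(\sigma^*\delta^*x)$, so $x=\sigma^*\delta^*x$ and $\sigma$ is invertible.
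Thus $(\chi x,b)$ is normal, and so is $(\chi y,b')$.

Assume now that $\chi p=[u,\beta]$ and $\chi q=[v,\beta]$, with $u,v$ compatible and $\beta$ interior.
Decomposing $u$ and $v$ by the Eilenberg--Zilber lemma and applying Lemma \ref{normal}, we find split epimorphisms $\sigma,\tau$ with
$u=\sigma^*\chi x$ and $v=\tau^*\chi y$. Hence both $u$ and $v$ take the value $*$ at exactly those arrows whose source has degree greater than $n$.
Being compatible, they are equal, and so $\chi p=\chi q$. By Lemma \ref{normal}, some isomorphism $g$ satisfies $\chi x=\chi(g^*y)$ and $b'=g_*b$.
Then $x=g^*y$, whence $p=q$, a contradiction.
\end{proof}

\begin{prop}
For every finite $R\subset\el K$, the set $\Lambda_R$ is closed.
\end{prop}

\begin{proof}
Let $\pi$ be the quotient map from $Y:=\coprod_dP^R_d\times B^d$ to $|P^R|_B$, and let $Y_n$ be the union of the summands of degree at most $n$.
Each $P^R_d$ is finite, so $Y_n$ is compact Hausdorff and open in $Y$. Set
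$$E:=\{(y,y'):\pi y=\pi y'\},\qquad C:=\{(y,y'):(\pi y,\pi y')\in\Lambda_R\}.$$

\emph{Step 1: $E\cap Y_n^2$ is compact.}
For pairs in $Y_n$, there are finitely many choices of $a,x,\delta,\sigma$ in \eqref{reduction}, while $\beta_0$ ranges over a compact space.
So the graph of reduction on $Y_n$ is compact. By Lemma \ref{normal}, two points of $Y_n$ have the same image under $\pi$ exactly when they reduce to a common pair.
Since a composite of compact relations on $Y_n$ is compact, the claim follows.

\emph{Step 2: $C\cap Y_n^2$ is compact.}
Let $C_n$ be the set of all
$$\bigl((u,\sigma_*\beta),(v,\tau_*\beta)\bigr)\in Y_n^2$$
such that $\sigma,\tau$ are split epimorphisms with a common source $d$, $\beta\in B^d$, and $\sigma^*u,\tau^*v$ are compatible.
Although $d$ has arbitrary degree, (F) shows that $C_n$ is a finite union of compact sets. Clearly $C_n\subset C$.

Conversely, let $(y,y')\in C\cap Y_n^2$. Write $\pi y=[u',\beta]$ and $\pi y'=[v',\beta]$, with $u',v'$ compatible and $\beta$ interior.
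Decompose $u'=\sigma^*u$ and $v'=\tau^*v$ by the Eilenberg--Zilber lemma. The pairs $(u,\sigma_*\beta)$ and $(v,\tau_*\beta)$ are normal,
so they lie in $Y_n$ by Lemma \ref{normal}, and they form an element of $C_n$.
Hence $C\cap Y_n^2$ is the composite of the compact relations $E\cap Y_n^2$, $C_n$ and $E\cap Y_n^2$.

\emph{Step 3: passing to the quotient.} This is the usual exhaustion argument for $k_\omega$-spaces.
Let $(y,y')\in Y_m^2\setminus C$, and put $L_m:=\{y\}$ and $L'_m:=\{y'\}$.
Suppose that $L_n,L'_n\subset Y_n$ are compact and that $L_n\times L'_n$ misses $C$.
Their saturations under $E$ within $Y_{n+1}$ are compact by Step 1, and the product of these saturations still misses $C$.
By Step 2, the saturations have compact neighborhoods $L_{n+1},L'_{n+1}$ in $Y_{n+1}$ whose product misses $C$.
The increasing unions $\bigcup_nL_n$ and $\bigcup_nL'_n$ are open and saturated. Their images are thus open neighborhoods of $\pi y$ and $\pi y'$
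whose product misses $\Lambda_R$.
\end{proof}

This completes the proof of Theorem \ref{EZ}.

\subsection{Finishing the proof of Theorem \ref{cosimplicial}}

Condition (F) holds for every cosimplicial space. Indeed, given surjections $\sigma:[d]\to[m]$ and $\tau:[d]\to[n]$, the image of $(\sigma,\tau)$ is a chain in $[m]\times[n]$.
So $\sigma=\sigma'\rho$ and $\tau=\tau'\rho$ for a surjection $\rho:[d]\to[e]$ with $e\leq m+n$.
As $\rho_*$ is onto, the image of $(\sigma_*,\tau_*)$ depends only on $(\sigma',\tau')$, for which there are finitely many choices.

By Theorem \ref{EZ}, it remains to see that (a) and (b) together amount to tautness. Condition (b) is equivalent to (T2).
Condition (a) follows from (T1), since all points of $B^0$ are interior.

Conversely, assume (a) and (b). Let $\delta_*b=\delta'_*b'$, with $\delta:[m]\to[k]$ and $\delta':[m']\to[k]$ injective and $b,b'$ interior.
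For every retraction $\rho$ of $\delta$ we have $b=(\rho\delta')_*b'$, so $\rho\delta'$ is onto.
By symmetry $m=m'$, whence $\rho\delta'=\id$ and $b=b'$. In particular, $\delta$ and $\delta'$ have the same retractions. We must show that $\delta=\delta'$.
\begin{itemize}
\item If $m=0$ and $\delta\neq\delta'$, composing with a map $[k]\to[1]$ that separates $\delta(0)$ from $\delta'(0)$ contradicts (a).
\item Let $m\geq1$. The retraction $j\mapsto\min(\{i:\delta(i)\geq j\}\cup\{m\})$ gives $\delta'(i)\leq\delta(i)$ for $i<m$.
The retraction $j\mapsto\max(\{i:\delta(i)\leq j\}\cup\{0\})$ gives $\delta'(m)\geq\delta(m)$. By symmetry, $\delta=\delta'$.
\end{itemize}
This proves Theorem \ref{cosimplicial}. \qed

\subsection{Other realizations, and counterexamples}

\begin{cor}
The geometric realization of a cubical Hausdorff space, with or without connections or symmetries, is Hausdorff.
\end{cor}

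\begin{proof}
These cube categories are Eilenberg--Zilber categories \cite{Campion}, and the weight is $B^n=[0,1]^n$.
Up to isomorphism, the monomorphisms are the inclusions of faces, and the split epimorphisms are the composites of projections,
permutations and connections (which replace two coordinates with their minimum or maximum).
Every point lies in exactly one open face, and split epimorphisms map open cubes into open cubes. So $B$ is taut.
All structure maps commute with the diagonal action of the group of increasing homeomorphisms of $[0,1]$.
This group has finitely many orbits on $[0,1]^{m+n}$, which gives (F). Theorem \ref{EZ} applies.
\end{proof}

Let $\Gamma$ be the opposite of the category of the pointed sets $n_+=\{0,\dots,n\}$. A pointed space $X$ defines a weight $B_X$ on $\Gamma$,
whose value at $n_+$ is the space $X^n$ of pointed maps $n_+\to X$. For a $\Gamma$-space $A$, the realization $A(X):=|A|_{B_X}$ is the usual prolongation.

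\begin{cor}
If $A$ is a Hausdorff $\Gamma$-space and $X$ is functionally Hausdorff, then $A(X)$ is Hausdorff.
\end{cor}

\begin{proof}
The category $\Gamma$ is an Eilenberg--Zilber category \cite{BM}. Its monomorphisms correspond to pointed surjections, and its split epimorphisms to pointed injections.
The interior points of $B_X$ are the injective maps $n_+\to X$. Hence (T1) is the uniqueness of image factorizations, and (T2) is clear.
Two injections $m_+\to d_+$ and $n_+\to d_+$ factor through the union of their images, which gives (F) as for $\Delta$.
Theorem \ref{EZ} thus settles the case in which $X$ is compact Hausdorff.
In general, there is a continuous injection of $X$ into a compact cube $X'=[0,1]^I$.
By Lemma \ref{normal}, the induced continuous map $A(X)\to A(X')$ is injective.
\end{proof}

\begin{Rem}
Products with compact Hausdorff spaces, sums and quotients preserve compact generation. So Segal's claim holds for all the taut weights of Theorem \ref{EZ}(b).
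\end{Rem}

\begin{ex}
The affine simplices $\mathbb{A}^n:=\{t\in\mathbb{R}^{n+1}:\sum t_i=1\}$ form a cosimplicial space, by the same formulas as the $\Delta^n$.
The interior points are those with no zero coordinate. Since $(\sigma_0)_*(1,-1,1)=(0,1)$, this weight does not preserve the Hausdorff property.
Neither does the cosimplicial finite discrete space formed by the integer points with $\sum|t_i|\leq3$.
\end{ex}

\begin{ex}\label{noncompact}
Compactness cannot be dropped from Theorem \ref{cosimplicial}. Let $B$ be the cosimplicial subspace of $\mathbb{A}^\bullet$ generated by the points
$$\beta_j:=\Bigl(1-\frac1j,\ \frac2j-1,\ 1-\frac1j\Bigr),\qquad j\geq3.$$
Each $B^n$ is countable and metrizable. The interior points are the $\beta_j$, the points $(\sigma_1)_*\beta_j=(1-\frac1j,\frac1j)$ and
$(\sigma_0)_*\beta_j=(\frac1j,1-\frac1j)$, and the point $1\in B^0$. So (a) and (b) hold.

Let $K$ be the constant simplicial set with two vertices $x$ and $y$, and let $R\subset\el K$ be finite.
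Define $u\in P^R_1$ by requiring that its restriction to the vertex $0$ be $\chi_R(x)$, and that $u(f)=*$ unless $f$ is constant with value $0$.
Define $v$ in the same way from $y$ and the vertex $1$.
Then $\sigma_1^*u$ carries labels only on constant maps with value $0$, and $\sigma_0^*v$ only on constant maps with value $2$.
They are therefore compatible. Using $\beta_j$, we see that $\Lambda_R$ contains
$$\Bigl(\bigl[u,(1-\tfrac1j,\tfrac1j)\bigr],\ \bigl[v,(\tfrac1j,1-\tfrac1j)\bigr]\Bigr).$$
These pairs converge to $(\chi_R[x,1],\chi_R[y,1])$. So $B$ is not separating, and by Theorem \ref{general} it does not preserve the Hausdorff property.
\end{ex}

\section{The other separation axioms}\label{axiomsec}

From now on, $A$ is a simplicial space and the weight is $\Delta^\bullet$. We combine two known ideas.
One is to view points of simplices as step functions, as do Besser, Drinfeld and Grayson (see \cite{Drinfeld}).
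The other is the topology of convergence in measure of Hartman and Mycielski \cite{HM}.

\subsection{A coarser topology on $|A|$}\label{measuresec}

Let $\mu$ be the normalized Lebesgue measure on $\Omega_n:=\{\omega\in\mathbb{R}^{n+1}:0<\omega_0<\dots<\omega_n<1\}$.
For $t\in\Delta^k$ and $\omega\in\Omega_n$, define a non-decreasing map
$$\theta_{t,\omega}:[n]\to[k],\qquad j\mapsto\min\{i:\omega_j<t_0+\dots+t_i\}.$$
One has $\theta_{f_*t,\omega}=f\circ\theta_{t,\omega}$ for every $f:[k]\to[k']$ in $\Delta$.
Hence a point $p=[a,t]$ of $|A|$ determines, for each $n$, a Borel function with finitely many values
$$\Omega_n\to A_n,\qquad \omega\mapsto p(\omega):=\theta_{t,\omega}^*a.$$
For a Borel set $E\subset\Omega_n$ and a subset $U\subset A_n$, put
$$m_{E,U}(p):=\mu\{\omega\in E:p(\omega)\in U\}.$$

\begin{Def}
The space $|A|_\mu$ is the set $|A|$ with the coarsest topology for which $m_{E,U}$ is lower semicontinuous for all $n$, all $E$ and all open $U$.
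\end{Def}

This is functorial in $A$. When $U$ is closed, $m_{E,U}=\mu(E)-m_{E,A_n\setminus U}$ is upper semicontinuous.

\begin{lemme}\label{measure}
\begin{enumerate}[(i)]
\item The identity $|A|\to|A|_\mu$ is continuous.
\item Every $A_n$ embeds in both $|A|$ and $|A|_\mu$.
\item If $p\neq q$, then for some $n$ there are a set $E\subset\Omega_n$ of positive measure and distinct $a,a'\in A_n$ such that $p=a$ and $q=a'$ on $E$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) On $A_k\times\Delta^k$ we have
$$m_{E,U}([a,t])=\sum_{f:[n]\to[k]}\mathbf{1}_U(f^*a)\;\mu\{\omega\in E:\theta_{t,\omega}=f\}.$$
The second factor is non-negative, and is continuous in $t$ by dominated convergence. So the sum is lower semicontinuous when $U$ is open.

(ii) Let $t\in\Delta^n$ be interior. The set $E_t:=\{\omega\in\Omega_n:\theta_{t,\omega}=\id\}$ has positive measure, and $[a,t]$ takes the value $a$ on it.
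The continuous map $a\mapsto[a,t]$ is therefore injective, and every open $U\subset A_n$ is the inverse image of the open set $\{m_{E_t,U}>0\}$.

(iii) Let $p=[x,s]$ and $q=[y,s']$. The partial sums of $s$ and $s'$ cut $[0,1]$ into intervals of positive lengths $t_0,\dots,t_n$.
Both $s$ and $s'$ are images of $t$ under structure maps, so $p=[a,t]$ and $q=[a',t]$ for some $a,a'\in A_n$, necessarily distinct. Take $E=E_t$.
\end{proof}

Fix $p$ and $n$, and let $\mathbf U=(U_x)$ assign a subset of $A_n$ to each value $x$ of $p$ on $\Omega_n$. Put
$$e_{\mathbf U}(q):=\mu\{\omega\in\Omega_n:q(\omega)\notin U_{p(\omega)}\}=1-\sum_xm_{p^{-1}(x),U_x}(q).$$
This function is upper semicontinuous if the $U_x$ are open, and lower semicontinuous if they are closed.
The sets $\{e_{\mathbf U}<\epsilon\}$, where $n\in\N$, $\epsilon>0$ and each $U_x$ is an open neighborhood of $x$, form a neighborhood subbase at $p$ in $|A|_\mu$.
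Indeed, given an open $U\subset A_n$, take $U_x=U$ if $x\in U$ and $U_x=A_n$ otherwise; then $m_{E,U}(q)\geq m_{E,U}(p)-e_{\mathbf U}(q)$.

It follows that, for every continuous $h:A_n\to[0,1]$, the function
\begin{equation}\label{integral}
q\mapsto\int_Eh(q(\omega))\,d\mu
\end{equation}
is continuous on $|A|_\mu$. For with $U_x:=\{|h-h(x)|<\epsilon\}$, its values at $p$ and $q$ differ by at most $\epsilon+e_{\mathbf U}(q)$.

\subsection{Proof of statements (a) and (c) in Theorem \ref{axioms}}

All the properties in (a) and (c) pass to subspaces, so Lemma \ref{measure}(ii) gives the ``only if'' parts. We prove the converses.

\paragraph{Separation of points.} By Lemma \ref{measure}(i), it suffices to work in $|A|_\mu$.
Let $p\neq q$, and take $E,a,a'$ as in Lemma \ref{measure}(iii). For an open $U\subset A_n$, consider the open set
$$\widetilde U:=\bigl\{m_{E,U}>\tfrac23\mu(E)\bigr\}.$$
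It contains $p$ exactly when $a\in U$, and $q$ exactly when $a'\in U$. This settles $T_0$ and $T_1$.
If $U\cap V=\emptyset$, then $\widetilde U\cap\widetilde V=\emptyset$, which settles the Hausdorff case.
The closure of $\widetilde U$ is contained in $\{m_{E,\overline U}\geq\frac23\mu(E)\}$. So $\widetilde U$ and $\widetilde V$ have disjoint closures
when $U$ and $V$ do, which settles the Urysohn case. Finally, if $h(a)\neq h(a')$, then the function \eqref{integral} separates $p$ from $q$.

\paragraph{Statement (c).} Consider a subbasic neighborhood $\{e_{\mathbf U}<\epsilon\}$ of $p$ in $|A|_\mu$.
\begin{itemize}
\item If $A_n$ is regular, choose open sets $V_x\ni x$ with $\overline{V_x}\subset U_x$, and let $\overline{\mathbf V}:=(\overline{V_x})$.
The closed set $\{e_{\overline{\mathbf V}}\leq\epsilon/2\}$ contains $\{e_{\mathbf V}<\epsilon/2\}$ and is contained in $\{e_{\mathbf U}<\epsilon\}$.
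\item If $A_n$ is completely regular, choose continuous $h_x:A_n\to[0,1]$ with $h_x(x)=0$ and $h_x=1$ outside $U_x$.
The function $q\mapsto\sum_x\int_{p^{-1}(x)}h_x(q(\omega))\,d\mu$ is continuous, vanishes at $p$, and is at least $e_{\mathbf U}$.
\item Suppose that each $A_n$ has a compatible metric $d_n\leq1$, and let $\rho_n(p,q):=\int_{\Omega_n}d_n(p(\omega),q(\omega))\,d\mu$.
When $U_x$ is the open ball of center $x$ and radius $\eta$,
$$\eta\,e_{\mathbf U}(q)\leq\rho_n(p,q)\leq\eta+e_{\mathbf U}(q).$$
Hence $\sum_n2^{-n}\rho_n$ defines the topology of $|A|_\mu$. It is a metric by Lemma \ref{measure}(iii).
\end{itemize}

\paragraph{Perfect normality.} This case is a standard induction on skeleta, included to complete the list.
Assume that every $A_n$ is perfectly normal. So is $A_n\times\Delta^n$, by Morita's theorem that the product of a perfectly normal space and a metrizable space
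is perfectly normal (see \cite{Engelking}). Let $F\subset|A|$ be closed, with inverse image $F_n$ in $A_n\times\Delta^n$.
It suffices to construct a continuous $g:|A|\to[0,+\infty[$ with zero set $F$.

Suppose that $g$ has been defined on the classes of the pairs of degree less than $n$, and that it induces on each $A_k\times\Delta^k$, $k<n$, a continuous function with zero set $F_k$.
The non-normal pairs of degree $n$ form a set $D_n$, which is the union of the finitely many sets $\sigma_i^*(A_{n-1})\times\Delta^n$ and $A_n\times(\delta_i)_*(\Delta^{n-1})$.
These sets are closed, as retracts of a Hausdorff space. On each of them $g$ induces a continuous function, since the quotient map factors continuously through $A_{n-1}\times\Delta^{n-1}$.
Extend the resulting function on $D_n$ by zero on $F_n$, and then to a non-negative function on $A_n\times\Delta^n$ by Tietze's theorem.
Add a non-negative continuous function with zero set $D_n\cup F_n$.
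The sum has zero set $F_n$, and by Lemma \ref{normal} it extends $g$ to the classes of the pairs of degree $n$. \qed

\subsection{Proof of statement (b) in Theorem \ref{axioms}}

This is an elementary consequence of two known theorems.
Balogh \cite{Balogh} constructed a hereditarily normal space $X$ such that $X\times[0,1]$ is not normal.
By Dowker's theorem \cite{Dowker}, such a space has an increasing open cover $(G_j)_{j\geq1}$ for which there is no closed cover $(F_j)_{j\geq1}$ with $F_j\subset G_j$ for all $j$.

Let $A_n$ be obtained from $X\times\Delta([n],[1])$ by collapsing to a point the copy of $X$ indexed by the zero map.
It is a finite sum of copies of $X$ and a point, so it is hereditarily normal. The realization $|A|$ is the cone $(X\times[0,1])/(X\times\{0\})$.
The set $W:=\bigcup_jG_j\times[0,1/j[$ defines an open neighborhood of its apex.
If $|A|$ were regular, there would be an open set $V\supset X\times\{0\}$ of $X\times[0,1]$ with $\overline V\subset W$.
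The closed sets $F_j:=\{x:(x,1/j)\in\overline V\}$ would then cover $X$ and satisfy $F_j\subset G_j$, which is impossible.
This finishes the proof of Theorem \ref{axioms}. \qed

\end{document}
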